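\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that minimal weight expansions in Pisot bases are recognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frougny and Steiner proved that, in a Pisot base, one can construct a finite automaton recognizing the expansions whose absolute sum of digits is minimal.
We give a short and self-contained proof.
One inequality between integer polynomials supplies all the bounds, and the automaton is defined by one inequality between its states.
The proof works unchanged for every algebraic base without a conjugate of modulus one, and this condition is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$ be a real number.
A word $x=x_1\cdots x_n$ with integer letters has \emph{value} $\sum_{j=1}^n x_j\beta^{-j}$ and \emph{weight} $\|x\|=\sum_{j=1}^n|x_j|$.
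Write $x\sim_\beta y$ when the value of $x$ is $\beta^k$ times the value of $y$ for some $k\in\mathbb Z$.
The word $x$ is a \emph{$\beta$-expansion of minimal weight} if $\|x\|\le\|y\|$ for all $y\in\mathbb Z^*$ with $x\sim_\beta y$, and it is \emph{$\beta$-heavy} otherwise.

In base~$2$, the study of these expansions goes back to the non-adjacent form~\cite{Rei}.
Frougny and Steiner~\cite[Theorem~3.11]{FS} showed that one can construct a finite automaton recognizing all of them whenever $\beta$ is a \emph{Pisot number}, that is, an algebraic integer whose other conjugates lie in the open unit disc.
They bound the digits by following the conjugates of a greedy expansion.
Then they add a weight counter to the automaton of representations of zero from~\cite{Fro}, bound this counter for the heavy words without a heavy proper factor, and pass to the words avoiding the resulting set of factors.
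Grabner and Steiner~\cite{GS} build on this argument to treat linear recurrent sequences of Pisot type.
We know of no other proof.

In this note we describe the minimal words directly.
The competitors of $x$ are the Laurent polynomials $x+Pq$, where $P$ is the minimal polynomial of $1/\beta$.
A multiple of $P$ with a dominant coefficient bounds both the digits of a minimal word and the coefficients of the relevant quotients~$q$.
Minimality then says that certain sums of local costs are non-negative.
This is certified by a sequence of bounded potentials, which are the states of the automaton.
The argument needs no greedy expansions, no finiteness theorem for representations of zero, no transducers and no complementation.
It gives the result for all algebraic $\beta$ with no conjugate on the unit circle (Theorem~\ref{main}).

The ingredients have precedents.
Multiples with a dominant coefficient are used for parallel addition by Frougny, Pelantov\'a and Svobodov\'a~\cite{FPS}; our proof of their existence is the approximation argument found in Lind and Schmidt~\cite[Section~5]{LS}.
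Bounds in the spirit of Proposition~\ref{bounds} are used by Putman~\cite{Put} for the growth of Sol groups, and the representations of zero are known to be recognizable under our hypothesis on $\beta$~\cite[Theorem~3]{ATZ}.
Potentials are the classical certificate for the absence of negative cycles in a graph~\cite[Chapter~8]{Sch}.
States which record the relative costs of all competitors occur in the work of Neumann and Shapiro on geodesics in groups~\cite[Section~4]{NS}, and in the dynamic programming method of Suppakitpaisarn, Edahiro and Imai for minimal weight expansions, as developed by Heigl and Heuberger~\cite{HH}.
What we add is the combination of these ideas; no result of these works is assumed.

\section{Preliminaries}

A \emph{finite automaton} is a directed graph with finitely many vertices (\emph{states}) and finitely many edges labelled by letters, together with a set of initial and a set of terminal states.
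It \emph{accepts} the labels of the paths from an initial to a terminal state, and \emph{recognizes} the set of these words.
It need not be deterministic.

Let $R=\mathbb Z[X,X^{-1}]$.
We identify a word $x_1\cdots x_n$ with $\sum_jx_jX^j\in R$, so that $x_j=0$ for $j\le0$ and for $j>n$.
For a series $u=\sum_{j\in\mathbb Z}u_jX^j$ with complex coefficients, put $\|u\|=\sum_j|u_j|$ and $\|u\|_\infty=\sup_j|u_j|$.
The series with $\|u\|<\infty$ form a ring, in which $\|uv\|\le\|u\|\,\|v\|$ and $\|uv\|_\infty\le\|u\|\,\|v\|_\infty$.

For algebraic $\beta$, let $P=p_0+p_1X+\cdots+p_dX^d$ be the minimal polynomial of $1/\beta$, scaled to have coprime integer coefficients.
By Gauss's lemma, the elements of $R$ which vanish at $1/\beta$ are those of $PR$.
Every element of $R$ is a word multiplied by a power of $X$.
Hence
\[
x\text{ is $\beta$-heavy}\quad\text{if and only if}\quad\|x+Pq\|<\|x\|\ \text{ for some }q\in R.
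\]
We use this as the definition of $\beta$-heavy for arbitrary $x\in R$.

\section{General case}

Throughout this section, $\beta>1$ is algebraic and has no conjugate of modulus one; equivalently, $P$ has no root of modulus one.
Every Pisot number has this property.

\begin{lemma}\label{dominant}
One can find an integer $B\ge1$ and $r\in R$ with $\|B-Pr\|<B$.
\end{lemma}

\begin{proof}
Each linear factor $X-\gamma$ of $P$ has an inverse of finite norm, namely $-\sum_{j\ge0}\gamma^{-j-1}X^j$ if $|\gamma|>1$ and $\sum_{j\ge0}\gamma^jX^{-j-1}$ if $|\gamma|<1$.
So $Ph=1$ for some $h$ with $\|h\|<\infty$.
Taking real parts, we may assume that $h$ has real coefficients.
Choose $g\in\mathbb Q[X,X^{-1}]$ with $\|h-g\|<1/\|P\|$.
Then $\|1-Pg\|=\|P(h-g)\|<1$, and we take for $B$ a common denominator of the coefficients of $g$, and $r=Bg$.
Since a suitable pair $(B,r)$ exists, one is found by trying all pairs in turn.
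\end{proof}

Fix such a pair, and set
\[
A=\{1-B,\ldots,B-1\},\qquad C=2B\|r\|,\qquad D=\{-C,\ldots,C\}.
\]
Let $R_D$ be the set of elements of $R$ with all coefficients in $D$.

\begin{proposition}\label{bounds}
\begin{enumerate}
\item[(i)] If $x\in R$ has a coefficient outside $A$, then $x$ is $\beta$-heavy.
\item[(ii)] If $x\in A^*$ is $\beta$-heavy, then $\|x+Pq\|<\|x\|$ for some $q\in R_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $|x_k|\ge B$, and let $\varepsilon$ be the sign of $x_k$. Then
\[
\|x-\varepsilon X^kPr\|\le\|x-\varepsilon BX^k\|+\|B-Pr\|<(\|x\|-B)+B.
\]

(ii) Choose $q\in R$ such that $y=x+Pq$ has the least possible weight.
Then $\|y\|<\|x\|$, and the coefficients of $y$ are in $A$ by~(i).
The identity $Bq=r(y-x)+(B-Pr)q$ gives
\[
B\|q\|_\infty\le2B\|r\|+(B-1)\|q\|_\infty,
\]
that is, $\|q\|_\infty\le C$.
\end{proof}

We now define an automaton $\mathcal M$ over $A$.
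The \emph{cost} of a block $e=e_0\cdots e_d\in D^{d+1}$ at a digit $a\in A$ is
\[
c(a,e)=|a+p_0e_d+p_1e_{d-1}+\cdots+p_de_0|-|a|.
\]
Note that $c(a,0^{d+1})=0$ and $|c(a,e)|\le C\|P\|$.
Put $K=dC\|P\|$.
The states of $\mathcal M$ are the maps $f:D^d\to\{-K,\ldots,K\}$ with $f(0^d)=0$.
There is an edge $f\stackrel a\to f'$ when
\begin{equation}\label{edge}
f'(e_1\cdots e_d)\le f(e_0\cdots e_{d-1})+c(a,e)\quad\text{for all }e\in D^{d+1}.
\end{equation}
A state is initial if it can be reached from a cycle, and terminal if it leads to a cycle, where the cycle and the connecting path use only edges labelled~$0$.
Clearly $\mathcal M$ can be computed from $P$, $B$ and $r$.
Since $\mathcal M$ is finite, it accepts a word $x$ if and only if there are states $f_k$, $k\in\mathbb Z$, with
\begin{equation}\label{path}
f_{k-1}\stackrel{x_k}{\longrightarrow}f_k\quad\text{for all }k\in\mathbb Z.
\end{equation}

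\begin{theorem}\label{main}
Let $\beta>1$ be a Pisot number or, more generally, an algebraic number with no conjugate of modulus one.
Then one can construct a finite automaton, namely $\mathcal M$, which recognizes the set of all $\beta$-expansions of minimal weight in~$\mathbb Z^*$.
\end{theorem}

\begin{proof}
By Proposition~\ref{bounds}\,(i), only words $x\in A^*$ have to be considered.
For $q\in R_D$, let
\[
c_k(q)=c(x_k,q_{k-d}\cdots q_k)=|x_k+(Pq)_k|-|x_k|.
\]
These costs add up to $\|x+Pq\|-\|x\|$.
By Proposition~\ref{bounds}\,(ii), the word $x$ is therefore of minimal weight if and only if
\begin{equation}\label{positive}
\sum_{k\in\mathbb Z}c_k(q)\ge0\quad\text{for all }q\in R_D.
\end{equation}

Suppose that \eqref{path} holds, and let $q\in R_D$.
By~\eqref{edge},
\[
c_k(q)\ge f_k(q_{k-d+1}\cdots q_k)-f_{k-1}(q_{k-d}\cdots q_{k-1}).
\]
Summing over $k$ gives~\eqref{positive}, because the right-hand side telescopes and both its terms vanish for large $|k|$.

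Conversely, suppose that \eqref{positive} holds.
For $k\in\mathbb Z$ and $w\in D^d$, define
\[
f_k(w)=\inf\Big\{\sum_{j\le k}c_j(q)\ \Big|\ q\in R_D,\ q_{k-d+1}\cdots q_k=w\Big\}.
\]
We check that $f_k$ is a state.
Taking $q_j=0$ for $j\le k-d$ leaves only the $d$ costs with $k-d<j\le k$, so $f_k(w)\le K$.
On the other hand, the sum does not involve the $q_j$ with $j>k$, so we may always take these to be zero.
Then $c_j(q)=0$ for $j>k+d$, and \eqref{positive} yields
\[
\sum_{j\le k}c_j(q)\ge-\sum_{k<j\le k+d}c_j(q)\ge-K.
\]
Thus the infimum is attained and lies in $\{-K,\ldots,K\}$.
If $w=0^d$, then the $d$ costs in each of the two estimates are zero, whence $f_k(0^d)=0$.

Finally, let $e\in D^{d+1}$, and let $q$ attain $f_{k-1}(e_0\cdots e_{d-1})$.
We may set $q_k=e_d$ without changing the costs $c_j(q)$, $j<k$.
Then
\[
f_k(e_1\cdots e_d)\le\sum_{j\le k}c_j(q)=f_{k-1}(e_0\cdots e_{d-1})+c(x_k,e).
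\]
So \eqref{path} holds, and $\mathcal M$ accepts $x$.
\end{proof}

\section{Golden Ratio case}

We illustrate the construction with $\beta=\frac{1+\sqrt5}2$, where $P=1-X-X^2$.
For $r=1-X^{-1}-X^{-2}$ we have $3-Pr=X^{-2}+X^2$, of weight~$2$, so Lemma~\ref{dominant} holds with $B=3$.
Hence $A=\{-2,\ldots,2\}$, $C=18$ and $K=108$.

To see how a heavy word is rejected, take $x=11$ and assume~\eqref{path}.
Starting from $f_{-1}(00)=0$ and applying \eqref{edge} to the blocks $001$, $010$, $100$, we obtain in turn
\[
f_0(01)\le1,\qquad f_1(10)\le0,\qquad f_2(00)\le-1,
\]
which contradicts $f_2(00)=0$.
These are the blocks of $q=1$, for which $x+Pq=1$ has smaller weight than~$x$.

\section{Concluding remarks}

The hypothesis of Theorem~\ref{main} cannot be weakened.
If $P$ has a root $\gamma$ with $|\gamma|=1$, then evaluation at $\gamma$ gives $|a|\le\|a+Pq\|$ for all $a\in\mathbb Z$ and $q\in R$.
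So every one-letter word is of minimal weight, as it also is when $\beta$ is transcendental.
In both cases infinitely many digits occur, which finitely many edges cannot provide.

For any digit set $A'\subseteq\mathbb Z$, deleting from $\mathcal M$ the edges with labels outside $A'$, while keeping the initial and terminal states, gives an automaton for the $\beta$-expansions of minimal weight which lie in $A'^*$.
This covers \cite[Theorem~3.10]{FS}.

We have made no effort to keep $\mathcal M$ small.
For the Golden Ratio, the Tribonacci number and the smallest Pisot number, the explicit automata on the digits $\{-1,0,1\}$ in~\cite{FS} are far smaller than the one defined here.

\end{document}
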